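\documentclass[11pt]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}

\begin{document}
\title[Hypersurfaces with the largest automorphism group]{Nonsingular hypersurfaces with the largest automorphism group in characteristic $p$}
\author{Claude}
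\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic $p>0$. Yang, Yu and Zhu asked which nonsingular hypersurfaces over $K$, of given dimension $n$ and degree $d$, have the most automorphisms. We show that the Fermat hypersurface is the only one if $p\nmid d$, and that the Klein hypersurface is the only one if $p\mid d$ and $p>n+2$, provided that $d$ avoids an exceptional set. This set is infinite, but it has only $O_{n,\varepsilon}(D^{\varepsilon})$ elements up to $D$, uniformly in $p$. For plane curves we answer the question in every degree $d\ge 31$ when $p\ge5$ or $p\nmid d$; a third extremal curve appears when $d$ is a power of $p$. The main tool is a bound on the Sylow $p$-subgroups of the automorphism group in terms of the lowest digits of $d-1$ in base $p$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\cX\subset\PP^{n+1}$ be a nonsingular hypersurface of dimension $n\ge1$ and degree $d\ge3$ over an algebraically closed field $K$. It is classical that the projectivities preserving $\cX$ form a finite group $\Lin(\cX)$, and that $\Lin(\cX)=\Aut(\cX)$ unless $(n,d)$ is $(1,3)$ or $(2,4)$; see \cite{MM} and \cite[Theorem 11.29]{HKT}. Over the complex field, $|\Lin(\cX)|\le (n+2)!\,d^{n+1}$ apart from finitely many pairs $(n,d)$, and the Fermat hypersurface attains this bound \cite{YYZ,EL}. In characteristic $p>0$ the bound can fail badly: if $q$ is a power of $p$, the Hermitian hypersurface of degree $q+1$ has about $q^{(n+1)(n+3)}$ automorphisms.

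From now on $K$ has characteristic $p>0$. Yang, Yu and Zhu \cite[Question 1.3]{YYZ} asked for the classification of the nonsingular hypersurfaces over $K$ with the largest automorphism group. We divide their question into three.
\begin{enumerate}[\rm(i)]
\item How large can a $p$-subgroup of $\Lin(\cX)$ be?
\item For which degrees does the bound $(n+2)!\,d^{n+1}$ remain true?
\item Which hypersurfaces of given dimension and degree have the most automorphisms?
\end{enumerate}
Our answers are collected in Section \ref{summary}, together with the earlier results and the cases that we leave open.

The idea behind the proofs is the following. Suppose that a finite group $P$ acts faithfully on $\cX$, and that $Q$ times a hyperplane section moves in a base-point-free linear system of $P$-invariant forms. Then $|P|$ divides $dQ^n$, by the B\'ezout theorem. Such forms are hard to find when $P$ is a $p$-group. We show that it is enough to have, at each valuation of $K(\cX)$ separately, one $P$-invariant function of the right order. These functions come from the polars of the gradient of $\cX$ with respect to a fixed point. By Lucas' theorem, the digits of $d-1$ determine which polars do not vanish at that point. Any $n+3$ polars are linearly dependent over the field of invariants, and the coefficients of a dependence supply the required function.

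\section{Background and preliminary results}
Throughout, $N=n+2$, $V=K^N$, $e=d-1$, and $q$ denotes a power of $p$. For a positive integer $m$, we write $m=m_p\,m_{p'}$, where $m_p$ is the largest power of $p$ dividing $m$.

\subsection{Hypersurfaces and their diagonal automorphisms}
Let $F=0$ be the equation of $\cX$. The group $\Aut(F)=\{g\in\GL(V): F\circ g=F\}$ maps onto $\Lin(\cX)$, with kernel of order $d_{p'}$. Hence the two groups have isomorphic Sylow $p$-subgroups. A group of projectivities is \emph{monomial} if it permutes the $N$ fundamental points of some coordinate system.

Since $\cX$ is nonsingular at the fundamental points lying on it, for every coordinate system there is a map $\sigma$ of $\{1,\dots,N\}$ into itself such that
\begin{equation}\label{sigma}
X_i^{e}X_{\sigma(i)}\ \text{ occurs in $F$ for every $i$.}
\end{equation}
Here $\sigma(i)=i$ is allowed. These monomials were used to study orders of automorphisms in \cite{GL}. For complex versions of the next lemma, see \cite{HS,Sz} and \cite[Section 3.2]{YYZ}.

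\begin{lemma}\label{block}
Let $V=V_1\oplus\dots\oplus V_b$, and let $A\le\Lin(\cX)$ be represented by maps that are scalar on each $V_i$. Then $|A|\le d^{b-1}$. If $b=N$ and equality holds, then $p\nmid d$ and $\cX$ is projectively equivalent to the Fermat hypersurface.
\end{lemma}
\begin{proof}
The multidegrees of the monomials of $F$ are lattice points of the simplex $\{a\in\mathbb R^b: a_i\ge0,\ \sum a_i=d\}$. Their differences span a sublattice $\Lambda$ of $\{a\in\ZZ^b:\sum a_i=0\}$. The index of $\Lambda$ is finite because $\Lin(\cX)$ is finite, and $|A|$ divides it. Choose $b$ affinely independent multidegrees. The index is at most the normalized volume of their convex hull, which is at most $d^{b-1}$.

Let $b=N$ and $|A|=d^{N-1}$. Then $p\nmid d$, since $p\nmid|A|$. The convex hull is the whole simplex, so every $X_i^d$ occurs in $F$. Thus $A$ consists of all diagonal projectivities whose entries are $d$-th roots of unity, and no other monomial can occur.
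\end{proof}

\subsection{Valuations}\label{val}
For the following facts, see \cite[Chapter VI]{ZS}. Let $L$ be a finitely generated field over $K$. The valuation rings $\cO_v$ of $L|K$ form a quasi-compact space, whose basic open sets are defined by requiring $\cO_v$ to contain finitely many given elements. We call $v$ a \emph{place} if its residue field is $K$. Every valuation ring of $L|K$ contains the ring of a place.

Let a finite group $P$ act on $L|K$, and let $P_v$ be the stabilizer of $\cO_v$. Then the fixed fields $L^P$ and $L^{P_v}$ have the same value group under $v$, and the index of this group in $v(L^*)$ divides $|P_v|$.

\subsection{Finite linear groups}\label{groups}
By the theorem of Larsen and Pink \cite[Theorem 0.2]{LP}, there is a constant $J=J(N)$, independent of $p$, such that every finite subgroup $G$ of $\GL(N,K)$ has normal subgroups $G_3\le G_2\le G_1$ with the following properties:
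\begin{enumerate}[\rm(i)]
\item $[G:G_1]\le J$;
\item $G_1/G_2$ is a (possibly empty) direct product of finite simple groups of Lie type in characteristic $p$;
\item $G_2/G_3$ is abelian of order prime to $p$;
\item $G_3$ is a $p$-group.
\end{enumerate}
If $S$ is a simple group as in (ii), the order formulas \cite{Ca} show that $|S|_{p'}\le|S|_p^2$, and that $|S|_{p'}$ divides a product $\prod(p^{f_i}-1)$ with $\prod p^{f_i}\le|S|_p^4$.

If an abelian group $T$ of order prime to $p$ acts faithfully on a $p$-group $P$, then it acts faithfully and semisimply on the Frattini quotient of $P$. By Schur's lemma,
\begin{equation}\label{frattini}
|T|\ \text{ divides a product }\ \textstyle\prod(p^{f_i}-1)\ \text{ with }\ \prod p^{f_i}\le|P|.
\end{equation}

For plane curves we use two classifications. By Dickson's theorem \cite[Theorem A.8]{HKT}, a finite subgroup of $\PGL(2,K)$ of order greater than $60$ without a fixed point is dihedral of order $2k$ with $p\nmid k$, or is conjugate to $\PSL(2,q)$ or $\PGL(2,q)$. By the work of Mitchell and Hartley \cite{Mi,Ha,Bl}, a finite subgroup of $\PGL(3,K)$ of order greater than $2520$ fixes a point, or fixes a line, or is monomial, or lies, up to conjugacy, between
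\begin{enumerate}[\rm(a)]
\item $\PSL(3,q)$ and $\PGL(3,q)$, or
\item $\PSU(3,q)$ and $\PGU(3,q)$, or
\item the groups $\PSL(2,q)$ and $\PGL(2,q)$ of an irreducible conic, with $q$ odd.
\end{enumerate}

\section{Summary of the results}\label{summary}
Write $d-1=e_0+e_1p+e_2p^2+\cdots$ with $0\le e_i<p$. Let $s$ be the smallest index such that
$$(e_0+1)(e_1+1)\cdots(e_s+1)>n+2,$$
and put
$$Q=p^s,\qquad R=\max\{Q,d_p\}.$$
Then $Q\le d-1$ and $R\le d$. If there is no such $s$, put $Q=R=\infty$; this happens only when $d-1$ is a sum of at most $n+1$ powers of $p$. Our answer to Question (i) is the following.

\begin{theorem}\label{thmA}
If $Q$ is finite, then the order of every $p$-subgroup of $\Lin(\cX)$ divides $d\,Q^n$. Moreover, there is a constant $c(n)$ such that
$$|\Lin(\cX)|\le c(n)\max\{d,R^3\}^{n+1}.$$
\end{theorem}

In particular, if $Q$ is finite and $d>n+2$, then $|\Aut(\cX)|$ is bounded by a constant depending on $n$ times the cube of the canonical volume $d(d-n-2)^n$. For Hermitian hypersurfaces the exponent is $n+3$; see the discussion in \cite[Section 1]{HMX}.

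Over the complex field, Howard and Sommese \cite{HS} bounded $|\Lin(\cX)|$ by a constant times $d^{n+1}$. The extremal hypersurfaces were found by Pambianco \cite{Pa} and Harui \cite{Hr} for $n=1$, and by Yang, Yu and Zhu \cite{YYZ} and Esser and Li \cite{EL} in general. In characteristic $p$, the case of cubic surfaces is settled in \cite{DD}, and that of plane curves of degree $q+1$ follows from Stichtenoth's theorem \cite{St}. The automorphism groups of the \emph{Fermat} and \emph{Klein} hypersurfaces
$$X_1^d+\dots+X_{n+2}^d=0,\qquad X_1^{d-1}X_2+X_2^{d-1}X_3+\dots+X_{n+2}^{d-1}X_1=0$$
are studied in arbitrary characteristic in \cite{LV}. The next theorem addresses Questions (ii) and (iii).

\begin{theorem}\label{thmB}
For every $n\ge1$ there is a set $E=E(K,n)$ of positive integers with the following properties.
\begin{enumerate}[\rm(i)]
\item For every $\varepsilon>0$, at most $c(n,\varepsilon)D^{\varepsilon}$ elements of $E$ are $\le D$. Every $d\in E$ satisfies $d\le c(n)R^3$. The constants do not depend on $K$.
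\item If $d\notin E$ and $|\Aut(\cX)|\ge(d-1)^{n+1}$, then $\Aut(\cX)$ is monomial. Hence $|\Aut(\cX)|\le(n+2)!\,d^{n+1}$ whenever $d\notin E$.
\item If $d\notin E$ and $p\nmid d$, then the largest value of $|\Aut(\cX)|$ is $(n+2)!\,d^{n+1}$. Up to projectivity, only the Fermat hypersurface attains it.
\item If $d\notin E$, $p\mid d$ and $p>n+2$, then the largest value of $|\Aut(\cX)|$ is
$$(n+2)\,\frac{(d-1)^{n+2}-(-1)^n}{d}.$$
Up to projectivity, only the Klein hypersurface attains it.
\end{enumerate}
\end{theorem}

The set $E$ is necessarily infinite, for every $p$ and $n$. It contains $q+1$ for all large $q$, because of the Hermitian hypersurface. It also contains $q$ for all large $q$, because of
\begin{equation}\label{wild}
X_1^q-X_1X_2^{q-1}+X_2X_3^{q-1}+\dots+X_{N-1}X_N^{q-1}=0,\qquad q>2.
\end{equation}
Indeed, the vanishing of the partial derivatives gives successively $X_2=\dots=X_N=0$, so (\ref{wild}) is nonsingular. It is preserved by $(q-1)^{n+1}$ diagonal projectivities and by the maps $X_1\mapsto X_1+aX_2$ with $a\in\mathbb F_q$. Hence it has at least $q(q-1)^{n+1}$ automorphisms.

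For plane curves we can treat the exceptional degrees as well.

\begin{theorem}\label{thmC}
Let $d\ge31$, and assume that $p\ge5$ or $p\nmid d$. Up to projectivity, exactly one nonsingular plane curve of degree $d$ has an automorphism group of maximum order. It is
\begin{enumerate}[\rm(i)]
\item the Fermat curve if $p\nmid d$; the order is $q^3(q^2-1)(q^3+1)$ if $d=q+1$, and $6d^2$ if $d-1$ is not a power of $p$;
\item the curve $y^q-y=x^{q-1}$ if $d=q$; the order is $q(q-1)^2$;
\item the Klein curve if $p\mid d$ and $d$ is not a power of $p$; the order is $3(d^2-3d+3)$.
\end{enumerate}
\end{theorem}

Two cases of Question (iii) remain open. The first is that of the degrees in $E$ not covered by Theorem \ref{thmC}. The second is that of $p\mid d$ with $p\le n+2$, where we obtain Theorem \ref{thmB}(ii) but do not identify the extremal hypersurfaces.

\section{Proofs of the results in arbitrary dimension}
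\subsection{$p$-groups}\label{pgroups}
Let $P\le\GL(V)$ be a finite $p$-group, and let $\cY\subset\PP(V)$ be an irreducible $P$-invariant subvariety. Put $L=K(\cY)$ and $L_0=L^P$, so that $[L:L_0]$ is the order of the group induced by $P$ on $\cY$. A $p$-group fixes a nonzero vector in every nonzero representation over $K$. Hence some linear form $z$ restricts to a nonzero $P$-invariant function on the cone over $\cY$. Let
$$\xi=(\xi_1,\dots,\xi_N)=(X_1/z,\dots,X_N/z)\in V\otimes L.$$

Let $W$ be a finite-dimensional representation of a subgroup $P'$ of $P$. A \emph{$P'$-covariant} is an element of $W\otimes L$ which is $P'$-equivariant as a rational map from $\cY$ to $W$. For instance, $\xi$ is a $P$-covariant. For a valuation $v$ and $0\ne w\in W\otimes L$, let $v(w)$ be the smallest value of a coordinate of $w$.

The \emph{index} of a place $v$ is the order of $v(\xi)$ in $v(L^*)/v(L_0^*)$. By Section \ref{val} it is a power of $p$. It does not depend on $z$, since the ratio of two choices lies in $L_0$.

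\begin{lemma}\label{descent}
If the index of every place divides $m$, then $[L:L_0]$ divides $m^{\dim\cY}\deg\cY$.
\end{lemma}
\begin{proof}
We discard the coordinates $\xi_i$ which are zero. For $f\in L_0^*$, consider the set of the valuations $v$ such that $\cO_v$ contains $\xi_i^m/f$, its inverse, and all $\xi_j/\xi_i$. This set is open, and $v(f)=m\,v(\xi)$ on it. As $f$ and $i$ vary, these sets cover the places, by hypothesis, and hence they cover all valuations. By quasi-compactness there are $f_1,\dots,f_t\in L_0^*$ such that every valuation satisfies $v(f_k)=m\,v(\xi)$ for some $k$.

Let $\cZ$ be the normalization of the closure of the graph of the rational map from $\cY$ to a product of projective lines given by the functions $\xi_i^m/f_k$ and their images under $P$. Then $\cZ$ is projective, $P$ acts on $\cZ$, and $\cZ\to\cY$ is birational and equivariant. Let $\pi:\cZ\to\cZ/P$ be the quotient map, and let $H$ be the pull-back to $\cZ$ of the Cartier divisor $z=0$. The divisor $H$ is $P$-invariant.

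Take a closed point $y\in\cZ$, a valuation $v$ dominating $\cO_{\cZ,y}$, and $i$ with $X_i(y)\ne0$. Then $v(\xi)=v(\xi_i)$, and $1/\xi_i$ is a local equation of $H$ at $y$. For a suitable $k$, the function $u=\xi_i^m/f_k$ has $v(u)=0$. By the construction of $\cZ$, either $u$ or $1/u$ lies in $\cO_{\cZ,y}$, so $u$ is a unit there. Thus $1/f_k$ is a local equation of $mH$ at $y$.

The open set where $1/f_k$ is a local equation of $mH$ is $P$-invariant, and we have shown that these $t$ sets cover $\cZ$. On their intersections the ratios $f_k/f_l$ are invariant units. So the functions $1/f_k$ define a Cartier divisor $B$ on $\cZ/P$ with $\pi^*B=mH$. With $r=\dim\cY$, the projection formula gives
$$m^r\deg\cY=(mH)^r=[L:L_0]\cdot B^r,$$
and $B^r$ is an integer.
\end{proof}

\begin{lemma}\label{pigeon}
Let $v$ be a place, and let $W$ be a representation of $P_v$. Among any $\dim W+1$ nonzero $P_v$-covariants in $W\otimes L$, two have values which are congruent modulo $v(L_0^*)$.
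\end{lemma}
\begin{proof}
The covariants are linearly dependent over $L$. Take a relation $\sum\lambda_jw_j=0$ with the fewest terms, normalized so that one coefficient is $1$. By minimality, $P_v$ fixes every $\lambda_j$. Hence $v(\lambda_j)\in v(L_0^*)$, by Section \ref{val}. The smallest of the values $v(\lambda_j)+v(w_j)$ is attained at least twice, whence the claim.
\end{proof}

\begin{lemma}\label{index}
Let $P\le\Aut(F)$, and let $v$ be a place of $L$ with center $y\in\cY$. If $y\notin\cX$, then the index of $v$ divides $d_p$. If $y\in\cX$ and $Q$ is finite, then it divides $Q$.
\end{lemma}
\begin{proof}
Let $\eta\in V$ represent $y$. If $\varphi$ is a homogeneous polynomial map on $V$ of degree $j$ with $\varphi(\eta)\ne0$, then $v(\varphi(\xi))=j\,v(\xi)$. For $y\notin\cX$, this applies to $F$. Since $F(\xi)\in L_0$, the first claim follows.

Let $y\in\cX$. The group $P_v$ fixes $y$, and hence it fixes $\eta$, being a $p$-group. The gradient $\nabla F:V\to V^*$ is $P$-equivariant, and $\nabla F(\eta)\ne0$ because $\cX$ is nonsingular. Write
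$$\nabla F(x+t\eta)=\sum_{j=0}^{e}t^{e-j}\varphi_j(x).$$
Each $\varphi_j:V\to V^*$ is homogeneous of degree $j$ and $P_v$-equivariant, and $\varphi_j(\eta)=\binom ej\nabla F(\eta)$. Therefore $\varphi_j(\xi)$ is a $P_v$-covariant, and
\begin{equation}\label{polar}
v(\varphi_j(\xi))=j\,v(\xi)\quad\text{whenever } p\nmid\tbinom ej .
\end{equation}
By Lucas' theorem, the number of such $j$ with $0\le j<pQ$ is $(e_0+1)\cdots(e_s+1)$, which exceeds $N$. By Lemma \ref{pigeon}, the index of $v$ divides the difference of two of them. It is thus a power of $p$ smaller than $pQ$.
\end{proof}

Lemmas \ref{descent} and \ref{index}, applied to $\cY=\cX$ and to linear subspaces $\cY$, give the following result. Its first part is the first claim of Theorem \ref{thmA}.

\begin{proposition}\label{sylow}
Let $Q$ be finite, and let $P$ be a $p$-subgroup of $\Aut(F)$. Then $|P|$ divides $dQ^n$. If $W\ne0$ is a $P$-invariant subspace of $V$, then the order of the group induced by $P$ on $W$ divides $R^{\dim W-1}$.
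\end{proposition}

\subsection{Monomial groups}
Let $\Lin(\cX)$ be monomial. Its diagonal subgroup has index at most $N!$, so Lemma \ref{block} has the following consequence.

\begin{lemma}\label{fermat}
If $\Lin(\cX)$ is monomial, then $|\Lin(\cX)|\le N!\,d^{N-1}$. Equality implies that $p\nmid d$ and that $\cX$ is the Fermat hypersurface, up to projectivity.
\end{lemma}

For $p\nmid d$, the Fermat hypersurface is nonsingular and has $N!\,d^{N-1}$ monomial automorphisms. To treat the case $p\mid d$, put $\Delta=(e^N-(-1)^N)/d$. The condition
\begin{equation}\label{large}
d\ge5,\qquad\Delta>(N-1)!\,d^{N-2},\qquad\Delta>\tfrac{N-1}{N+1}\,d^{N-1}
\end{equation}
holds for all $d$ larger than a constant depending on $N$. For $N=3$ it holds for all $d\ge5$.

\begin{lemma}\label{klein}
Let $p\mid d$ and $p>N$, and assume {\rm(\ref{large})}. The Klein hypersurface is nonsingular and has at least $N\Delta$ linear automorphisms. If $\Lin(\cX)$ is monomial of order at least $N\Delta$, then its order is $N\Delta$ and $\cX$ is the Klein hypersurface, up to projectivity.
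\end{lemma}
\begin{proof}
Consider a point where the partial derivatives $X_{i-1}^e-X_i^{e-1}X_{i+1}$ of the Klein form vanish. If one coordinate were zero, all would be zero. So the $N$ monomials $X_i^eX_{i+1}$ take the same nonzero value. As $p\nmid N$, the point is not on the hypersurface.

For a map $\sigma$ of $\{1,\dots,N\}$ into itself, denote also by $\sigma$ the induced endomorphism of $\ZZ^N$. The differences of the exponent vectors of the monomials $X_i^eX_{\sigma(i)}$ span a sublattice $\Lambda_\sigma$ of $\{a\in\ZZ^N:\sum a_i=0\}$ of index $\det(e+\sigma)/d$. For an $N$-cycle, this index is $\Delta$, and $\Delta\equiv\pm N\not\equiv0\pmod p$. Hence the Klein hypersurface has $\Delta$ diagonal automorphisms. Together with the cyclic shift, they generate a group of order $N\Delta$.

Now let $\Lin(\cX)$ be monomial of order at least $N\Delta$, with diagonal subgroup $\cD$, and choose $\sigma$ as in (\ref{sigma}). By (\ref{large}), $|\cD|>d^{N-2}$. If both $X_i^eX_k$ and $X_i^eX_l$ occurred in $F$ with $k\ne l$, then the $k$-th and $l$-th entries of every element of $\cD$ would agree, contradicting Lemma \ref{block}. So $\sigma$ is unique, and the permutation group $\Sigma=\Lin(\cX)/\cD$ commutes with $\sigma$.

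Suppose that $\sigma(i)=\sigma(j)=k$ with $i,j,k$ distinct. The subgroup $\cD'$ of $\cD$ where the $i$-th and $j$-th entries agree has index at most $e$. Some monomial $X_i^aX_j^{e-a}X_l$ with $l\ne k$ occurs in $F$. Otherwise $F$ would be congruent to $X_k\,h(X_i,X_j)$ modulo the square of the ideal of the line joining the $i$-th and $j$-th fundamental points, and the zeros of $h$ would be singular points of $\cX$. So the $k$-th and $l$-th entries also agree on $\cD'$. Lemma \ref{block} gives $|\cD'|\le d^{N-3}$, which contradicts $|\cD|>d^{N-2}$.

Therefore each connected component of the graph of $\sigma$ is a cycle, or a path ending at a fixed point. Let $r$ be the number of components. Each of them is the forward orbit of one vertex, so $|\Sigma|\le N(N-1)^{r-1}$. A component with $a$ vertices contributes to $\det(e+\sigma)$ the factor $e^a-(-1)^a$ or $de^{a-1}$. This factor is divisible by $d$ and is at most $d^a$. Since $|\cD|$ is prime to $p$ and divides $\det(e+\sigma)/d$,
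$$|\Lin(\cX)|\le N\Big(\frac{N-1}{p}\Big)^{r-1}d^{N-1}.$$
By (\ref{large}), $r=1$. For a path, $\Sigma$ is trivial and $|\Lin(\cX)|\le e^{N-1}<N\Delta$. So $\sigma$ is an $N$-cycle, $|\Sigma|=N$, and $|\cD|=\Delta$.

It follows that all differences of exponent vectors of $F$ lie in $\Lambda_\sigma$. Thus every exponent vector has the form $(e+\sigma)c$ with $c\in\ZZ^N$ and $\sum c_i=1$. Its entries lie between $0$ and $d$. This gives first $(e-1)\max|c_i|\le d$, so that $|c_i|\le1$, and then $c_i\ge0$. Hence $F$ has only the monomials (\ref{sigma}), and a diagonal change of coordinates makes their coefficients equal to $1$.
\end{proof}

\subsection{Arbitrary groups}
The next proposition contains the second claim of Theorem \ref{thmA}.

\begin{proposition}\label{general}
Let $Q$ be finite. There exist an integer $b$ with $1\le b\le N$, a list of positive integers $f_i$ with $\prod p^{f_i}\le(N!\,d^N)^4$, and a common divisor $\gamma$ of $\prod(p^{f_i}-1)$ and $e(e^{N!}-1)$, such that
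$$|\Lin(\cX)|\le (N!)^3J\;d^{\,b-1}\min\{R^3,R\gamma\}^{N-b}.$$
If $b=N$, then $\Lin(\cX)$ is monomial.
\end{proposition}
\begin{proof}
Let $G=\Aut(F)$, and take $G_3\le G_2\le G_1$ as in Section \ref{groups}. Write $G_2=G_3\rtimes T$, and let $Z$ be the centralizer of $G_3$ in $T$. Then $Z$ is the prime-to-$p$ part of the center of $G_2$, so it is normal in $G$. Put $m=|G_1/Z|_{p'}$. Apply (\ref{frattini}) to $T/Z$, and the order formulas to the simple factors of $G_1/G_2$. This gives
\begin{equation}\label{m}
m\le|G_1|_p^2,\qquad m\ \text{ divides }\ \textstyle\prod(p^{f_i}-1)\ \text{ with }\ \prod p^{f_i}\le|G_1|_p^4 .
\end{equation}

Let $V_1,\dots,V_b$ be the eigenspaces of $Z$. They are permuted by $G$, which proves the last claim. Let $H$ be the subgroup of $G_1$ preserving each $V_i$; then $[G_1:H]\le N!$. Proposition \ref{sylow}, applied to each $V_i$, gives
$$|H|_p\le R^{N-b},\qquad |G_1|_p\le N!\,R^{N-b}\le N!\,d^N .$$
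Let $\bar H$ be the image of $H$ in $\prod\PGL(V_i)$. Since $Z$ lies in the kernel, $|\bar H|_{p'}$ divides $m$. By Lemma \ref{block},
\begin{equation}\label{order}
|\Lin(\cX)|\le N!\,J\;d^{\,b-1}R^{N-b}\,|\bar H|_{p'} .
\end{equation}
By (\ref{m}), $|\bar H|_{p'}\le(N!)^2R^{2(N-b)}$, which gives the bound with $R^3$.

Put $\Theta=e(e^{N!}-1)$ and $\gamma=\gcd(m,\Theta)$. In view of (\ref{order}), it remains to show that $|\bar H|_{p'}$ divides $N!\,\gamma^{N-b}$. We may assume $b<N$. Let $\ell\ne p$ be a prime. A Sylow $\ell$-subgroup of $H$ is a monomial group of matrices, so it has an abelian subgroup $A$ whose index divides $N!$. Let $\bar A$ be the image of $A$ in $\bar H$.

Choose a basis of $V$ made of eigenvectors of $A$, each lying in some $V_i$. Write $i\sim j$ if the $i$-th and $j$-th basis vectors lie in the same eigenspace of $Z$. Let $\chi_1,\dots,\chi_N$ be the characters of $AZ$ on this basis, and choose $\sigma$ as in (\ref{sigma}). Then $\chi_i^e\chi_{\sigma(i)}=1$. Restricting this relation to $Z$, we see that $i\sim j$ implies $\sigma(i)\sim\sigma(j)$.

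Let $u_1,\dots,u_N$ be the standard basis of $\ZZ^N$, and let $M$ be the lattice spanned by the $u_i-u_j$ with $i\sim j$. It has rank $N-b$ and is preserved by $\sigma$. The characters $\chi_i/\chi_j$ with $i\sim j$ generate the character group of $\bar A$, which is therefore a quotient of $M/(e+\sigma)M$. Each eigenvalue $\zeta$ of $\sigma$ is zero or a root of unity of order at most $N$, so the algebraic integer $e+\zeta$ divides $\Theta$. Hence $|\bar A|$ divides $\Theta^{N-b}$. It also divides $m$, so it divides $\gamma^{N-b}$. Thus the $\ell$-part of $|\bar H|$ divides $N!\,\gamma^{N-b}$, as required.
\end{proof}

\subsection{The exceptional degrees}
We now prove Theorem \ref{thmB}. Let $E$ consist of the $d$ that violate (\ref{large}), together with the $d$ for which some $\cX$ has a non-monomial group $\Lin(\cX)$ of order at least $e^{N-1}$. Then (ii), (iii) and (iv) follow from Lemmas \ref{fermat} and \ref{klein}, since $N!\,d^{N-1}$ and $N\Delta$ both exceed $e^{N-1}$.

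It remains to prove (i). The degrees violating (\ref{large}) are bounded in terms of $N$, so we ignore them. If $Q=\infty$, then $e$ is a sum of fewer than $N$ powers of $p$, and there are at most $(2+\log_2D)^N$ such $d\le D$. For the other $d\in E$, Proposition \ref{general} applies with $b<N$. Since $|\Lin(\cX)|\ge(d/2)^{N-1}$, it gives
\begin{equation}\label{bad}
d\le c\min\{R^3,R\gamma\},\qquad c=2^{N-1}(N!)^3J.
\end{equation}
This proves the second claim in (i).

We count the $d$ with $D/2<d\le D$ which satisfy (\ref{bad}). All estimates depend only on $N$. Since $\sum f_i=O(\log D)$, the standard bound for the partition function leaves $\exp(O(\sqrt{\log D}))$ possibilities for $\prod(p^{f_i}-1)$. Each is at most $D^{O(1)}$, and so has $D^{o(1)}$ divisors. Hence there are $D^{o(1)}$ possibilities for $\gamma$. There are at most $1+\log_2D$ possibilities for $R$.

Fix $\gamma$ and $R$. Modulo a prime power, $t(t^{N!}-1)$ has at most $1+2\,N!$ roots. As $\gamma$ has $O(\log D/\log\log D)$ distinct prime factors, $e$ lies in one of $D^{o(1)}$ classes modulo $\gamma$. If $R=d_p$, then $d\equiv0\pmod R$. If $R=Q=p^s$, then $e_0+\dots+e_{s-1}<N$ by the minimality of $s$, so $e$ lies in one of at most $(s+1)^N$ classes modulo $R$.

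Since $p\nmid\gamma$, the degree $d$ lies in one of $D^{o(1)}$ classes modulo $R\gamma$. By (\ref{bad}), $R\gamma\ge D/(2c)$, so each class contains at most $2c+1$ positive integers up to $D$. Summing over $\gamma$, $R$ and the dyadic intervals completes the proof. \qed

\section{Plane curves}
In this section $\cC$ is a nonsingular plane curve of degree $d\ge31$, with $p\ge5$ or $p\nmid d$, and $G=\Aut(\cC)\le\PGL(3,K)$. We use homogeneous coordinates $X,Y,Z$ and write $f(x,y)=F(x,y,1)$. Theorem \ref{thmC} will follow from the next result.

\begin{proposition}\label{plane}
Assume that $d-1$ is not a power of $p$, that $|G|\ge3(d^2-3d+3)$, and that $G$ is not monomial. Then $d=q$ is a power of $p$ and $|G|\le q(q-1)^2$. If equality holds, then $\cC$ is projectively equivalent to $y^q-y=x^{q-1}$.
\end{proposition}

We assume these hypotheses until the end of Section \ref{irreducible}. They imply $|G|>2d^2$ and $|G|>2520$. Let $P$ be a Sylow $p$-subgroup of $G$. If $p\mid d$, then $e_0=p-1\ge4$ and $Q=1$. If $p\nmid d$, then $Q$ is finite unless $d=2q+1$ with $p$ odd. So Theorem \ref{thmA} gives
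\begin{equation}\label{Pd}
|P|\le d,\quad\text{unless $d=2q+1$ with $p$ odd.}
\end{equation}

\subsection{Elations and invariants}
\begin{lemma}\label{elations}
Two nontrivial elations in $G$ with the same axis have the same center.
\end{lemma}
\begin{proof}
Otherwise we may assume that $f(x+a,y)=f(x,y+a)=f(x,y)$ for all $a\in\mathbb F_p$. Let $f_i$ be the homogeneous part of $f$ of degree $i$. The terms of degree $d-1$ show that both partial derivatives of $f_d$ vanish. So $p\mid d$, and hence $p\ge5$. The terms of degree $d-2$ then show that both partial derivatives of $f_{d-1}$ vanish, so $f_{d-1}=0$. But then the points of $\cC$ at infinity are singular.
\end{proof}

The following lemma is the fixed pencil argument of Borges, Korchm\'aros and Speziali \cite{BKS}.

\begin{lemma}\label{pencil}
Let $A,B$ be coprime forms of degree $\delta$ such that a subgroup $H$ of $G$ fixes $A/B$. Then $\cC$ is a component of a curve in the pencil generated by $A$ and $B$, or $|H|\le d\delta$. If $H=G$ and $2|G|\ge\delta^2$, the former case occurs.
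\end{lemma}
\begin{proof}
If $\cC$ is not such a component, then $A/B$ is a nonconstant $H$-invariant function on $\cC$, and its degree is at most $d\delta$ by the B\'ezout theorem. For $H=G$, the inequalities $2d^2<|G|\le d\delta$ would give $2|G|<\delta^2$.
\end{proof}

\begin{lemma}\label{binomial}
Let $G$ consist of affine transformations, and let $S\le G$ be a $p$-group or a perfect group. Assume that $K[x,y]^S=K[u,w]$ with $\deg u\cdot\deg w=|S|$, that the leading forms of $u,w$ are algebraically independent, and that every element of $G$ multiplies $u$ and $w$ by constants. Then $\cC$ has an equation $u=0$, $w=0$, $u^i=cw^j$ or $u^iw^j=c$, with $c\ne0$.
\end{lemma}
\begin{proof}
As $S$ has no nontrivial character over $K$, we have $f=\psi(u,w)$. The exponents $(i,j)$ of $\psi$ satisfy $i\deg u+j\deg w\le d$. The action on $u,w$ embeds $G/S$ in $(K^*)^2$, and $G/S$ acts by the same character on all monomials of $\psi$. If three exponents were not collinear, then $|G/S|$ would be at most twice the area of their triangle. This would give $|G/S|\le d^2/|S|$, which is false. So the exponents are collinear, and $\psi$ is a product of a monomial and binomials. Since $\psi$ is irreducible, the claim follows.
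\end{proof}

\subsection{Groups fixing an incident point-line pair}\label{flag}
In this case $G=P\rtimes T$ with $T$ diagonalizable, and $P\ne1$ because $G$ is not monomial. We first remove the exception in (\ref{Pd}).

\begin{lemma}\label{twoq}
If $d=2q+1$ with $p$ odd, then $|P|\le q$.
\end{lemma}
\begin{proof}
Suppose that $|P|>q$. We use the notation of Section \ref{pgroups} with $\cY=\cC$. Since $p\nmid d$, Lemma \ref{descent} shows that some place $v$ has index $|P|$. Its center $O\in\cC$ is fixed by $P$. With $v(L^*)=\ZZ$, we have $v(L_0^*)=|P|\ZZ$ and $p\nmid v(\xi)$.

If $P$ fixed a second point, it would consist of elations with a common axis. By Lemma \ref{elations} they would have a common center, and projection from it would show that $|P|$ divides $d$ or $d-1$. This is false, so $G$ fixes $O$. Choose coordinates such that $T$ is diagonal, $O=(0:1:0)$, and the tangent at $O$ is $Z=0$. Take $z=Z$, and let $I$ be the intersection multiplicity of $\cC$ with this tangent at $O$. Then $v(\xi)=v(y)=-I$ and $v(x)=1-I$.

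By (\ref{polar}), the covariants $\varphi_0(\xi),\varphi_q(\xi),\varphi_{2q}(\xi)$ have the values $0,-qI,-2qI$, which are distinct modulo $|P|$. The element $X-xZ$ of $V^*\otimes L$ is a fourth covariant, of value $1-I$. By Lemma \ref{pigeon}, $q$ divides $I-1$. Hence $I=q+1$ or $I=2q+1$.

Let $h(x,y)$ be the coefficient of $t^q$ in $f(x,y+t)$. It is $P$-invariant and has degree at most $q+1$. It is a nonzero constant multiple of $y^q$ plus terms of lower degree in $y$.

Let $I=2q+1$. The monomials $x^iy^j$ of $h$ have the distinct pole orders $2q(i+j)+j$ at $O$. So $-v(h)$ is $q(2q+1)$, or $2q(q+1)+j$ with $0\le j<q$. None of these is divisible by $pq$, contradicting $h\in L_0$.

Let $I=q+1$. Lemma \ref{pencil}, applied to the function $h$, gives $|P|\le d(q+1)<3q^2$, so $|P|\le q^2$. Let $(x,y)\mapsto(\alpha x,\beta y)$ be in $T$, and put $\zeta=\beta/\alpha$. Both $y^{2q}$ and $x^{q+1}y^q$ occur in $f$, whence $\alpha=\zeta^q$ and $\beta=\zeta^{q+1}$. By (\ref{sigma}), one of $x^{2q+1},x^{2q},x^{2q}y$ occurs in $f$, and each possibility gives $\zeta^{q-1}=1$. Thus $\alpha=\zeta$, $\beta=\zeta^2$, and $f$ is multiplied by $\zeta^4$. By (\ref{sigma}) again, one of $1,x,y$ occurs in $f$, so $|T|\le4$. Then $|G|\le4q^2<d^2$, a contradiction.
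\end{proof}

So $|P|\le d$ in all cases. If $T$ acted faithfully on $P$, then (\ref{frattini}) would give $|G|\le d^2$. Hence some nontrivial element of $T$ centralizes $P$. Its eigenspaces are $P$-invariant, so they have dimensions $1$ and $2$. In suitable coordinates, $T$ is diagonal and $P$ consists of the maps $(x,y)\mapsto(x,y+a)$, where $a$ ranges over an additive group $\Omega$ of order $q=|P|$. Put $w=\prod_{a\in\Omega}(y-a)$. Lemma \ref{binomial} applies with $S=P$ and $u=x$. Since $\cC$ is not a union of lines, its equation is $x^iw^j=c$ or $x^i=cw^j$ with $i,j\ge1$.

The first curve is singular at $(1:0:0)$. The second is rational if $i=1$, and is singular at the origin if $i,j>1$. So $j=1$. If $i>q$, nonsingularity at $(0:1:0)$ forces $d=i=q+1$, which is excluded. If $i\le q$, then $d=q$, and nonsingularity at infinity forces $i=q-1$.

An element $(x,y)\mapsto(\alpha x,\beta y)$ of $T$ now satisfies $\beta\Omega=\Omega$ and $\alpha^{q-1}=\beta$. Therefore $|G|\le q(q-1)^2$. Equality holds only if $\Omega$ is a one-dimensional $\mathbb F_q$-space, and then $\cC$ is projectively equivalent to $y^q-y=x^{q-1}$. This is the conclusion of Proposition \ref{plane}. We show next that no other case occurs.

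\subsection{Other groups fixing a point or a line}
Let $G$ fix a point or a line, but no incident pair. Lift $G$ to $\GL(V)$ so that it acts trivially on the one-dimensional composition factor of $V$. Let $\rho:G\to\GL(2,K)$ be its action on the other factor. Put $U=\ker\rho$, let $M$ be the preimage of the scalars, and let $\bar G=G/M\le\PGL(2,K)$. The group $\bar G$ has no fixed point.

If $G$ fixes a point $O$, then $O\notin\cC$, as otherwise $G$ would fix the tangent at $O$. Since $M$ fixes every line through $O$, its order divides $d$. If $G$ fixes no point, then $U$ consists of elations with a common axis. Their common center would be fixed by $G$, so $U=1$ by Lemma \ref{elations}. Then $M=1$ too, since its nontrivial elements would be homologies central in $G$. In both cases $|\bar G|>2d>60$. Hence $\bar G$ is dihedral of order $2k$, or it is $\PSL(2,q)$ or $\PGL(2,q)$ with $q\ge5$. In the latter cases we may assume that $\SL(2,q)\le\rho(G)\le K^*\GL(2,q)$.

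Suppose that $U\ne1$. Then $p\mid d$, so $|P|\le d$ by (\ref{Pd}). Moreover, $U$ is an additive subgroup of $K^2$, invariant under the dual of $\rho$, and it spans $K^2$. In the dihedral case, $U$ contains a vector off the two eigenlines of the cyclic subgroup, and its orbit has at least $k$ elements. So $|\bar G|\le2|U|\le2d$. In the other cases $|U|\ge q^2$, so $|\bar G|<q^3\le|P|\le d$. Both are impossible. Thus $U=1$, and $\rho$ is injective.

Let $\bar G$ be dihedral. The preimage of its cyclic subgroup of order $k$ is a normal abelian subgroup of $G$ of order prime to $p$. Its two characters under $\rho$ are distinct and are interchanged by $G$, so neither is trivial. Hence it has three eigenlines in $V$ and $G$ is monomial, which is excluded.

So $\SL(2,q)\le G$. Assume first that $V$ is decomposable, so that $G$ acts linearly on the affine plane. Lemma \ref{binomial} applies to $S=\SL(2,q)$ and Dickson's invariants \cite{Di}
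$$u=x^qy-xy^q,\qquad w=(x^{q^2}y-xy^{q^2})/u .$$
Since the origin is not on $\cC$, its equation is $u^iw^j=c$. Nonsingularity at infinity gives $i,j\le1$. The degrees $q+1$ and $q^2+1$ are excluded, so $F=w(X,Y)-cZ^d$ with $d=q^2-q$. Then $F_Z=0$, and Euler's identity gives $F_X=Yh$ and $F_Y=-Xh$ for a binary form $h$ of degree $d-2$. The points of $\cC$ with $h=0$ are singular, a contradiction.

Assume that $V$ is indecomposable. Then $M=1$, because the eigenspaces of a central homology would split $V$. Hence $p=2$ and $G=\SL(2,q)$ with $q\ge8$. Since $H^1(\SL(2,q),K^2)$ is one-dimensional \cite{CPS}, $G$ is conjugate to the group over $\mathbb F_q$ of the conic $\Phi=Y^2+XZ=0$, or to its dual.

In the first case, $G$ fixes $\Phi^{q+1}/(X^qZ+XZ^q)^2$, and $2|G|\ge(2q+2)^2$. By Lemma \ref{pencil}, $\cC$ is a component of a curve $\Phi^{q+1}+\lambda(X^qZ+XZ^q)^2=0$. The gradient of this form is $\Phi^q\cdot(Z,0,X)$, so every tangent to $\cC$ passes through $(0:1:0)$. This is impossible, because a nonsingular strange curve is a line or a conic \cite[Theorem IV.3.9]{Hh}.

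In the dual case, $G$ fixes a line $\ell$ and permutes the $q+1$ lines of a dual conic. Their product and $\ell^{\,q+1}$ generate a pencil, studied by Fukasawa \cite{Fu}, to which Lemma \ref{pencil} applies. So $d\le q+1$. Every $G$-orbit on $\ell$ has at least $q+1$ points, whence $d=q+1$, which is excluded.

\subsection{Groups fixing no point and no line}\label{irreducible}
Since $|G|>2520$ and $G$ is not monomial, one of the cases (a), (b), (c) of Section \ref{groups} occurs. Case (a) contradicts Lemma \ref{elations}. In cases (b) and (c), $G$ fixes every member of the pencil
$$Y^{q^3}Z+YZ^{q^3}-X^{q^3+1}=\lambda\,(Y^qZ+YZ^q-X^{q+1})^{q^2-q+1},$$
respectively
$$Y^{q+1}-X^qZ-XZ^q=\lambda\,(Y^2-2XZ)^{(q+1)/2}.$$
By \cite[Sections 4.5 and 4.8]{BKS}, the irreducible components of the members have degree $1$, $q+1$ or $q^3+1$ in the first pencil, and degree $1$, $2$ or $q+1$ in the second. Furthermore,
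$$2\,|\PSU(3,q)|\ge(q^3+1)^2,\qquad 2\,|\PSL(2,q)|\ge(q+1)^2 .$$
By Lemma \ref{pencil}, $\cC$ is one of these components. Then $d-1$ is a power of $p$, which is excluded. This completes the proof of Proposition \ref{plane}. \qed

\subsection{The extremal curves}
We finally prove Theorem \ref{thmC}. Let $\cC$ have the largest automorphism group among the nonsingular plane curves of degree $d$.

Let $d=q+1$. The Fermat curve is the Hermitian curve, of genus $g=q(q-1)/2$, and its group $\PGU(3,q)$ has order greater than $16g^4$. By \cite{St}, no other curve of genus $g$ has that many automorphisms. Isomorphic nonsingular plane curves of degree at least $4$ are projectively equivalent, so the claim follows.

In every other degree, the curve named in Theorem \ref{thmC} is nonsingular and has at least the stated number of automorphisms; see (\ref{wild}) and Lemma \ref{klein}. This number is at least $3(d^2-3d+3)$. If $d$ is not a power of $p$, then $G$ is monomial by Proposition \ref{plane}, and Lemmas \ref{fermat} and \ref{klein} give (i) and (iii). If $d=q$, then $|G|\ge q(q-1)^2>6d^2$. So $G$ is not monomial by Lemma \ref{fermat}, and Proposition \ref{plane} gives (ii). \qed

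\end{document}
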